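\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\out}{\mathrm{out}}
\newcommand{\tOh}{\widetilde{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\title{Top-$k$-Convolution and Output-Sensitive Subset Sum\\ via the Dyadic Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cS(X,t)$ be the set of subset sums of $X$ that do not exceed $t$.
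Bringmann and Nakos showed how to compute $\cS(X,t)$ in time $\tOh(|\cS(X,t)|^{4/3})$, and the lowest $k$ monomials of a product of non-negative polynomials in time $\tOh(k^{4/3})$.
Both results rest on their theorem that the pairs $(a,b)\in A\times B$ with $a+b\le u$ can be covered by rectangles whose sumsets have total size $\tOh(\out^{4/3})$, where $\out$ is the number of distinct sums up to $u$.
Their construction is adaptive: it estimates $\out$, runs many sumset computations in parallel, and subdivides the slowest ones.

We prove that a fixed, standard decomposition already meets this bound: group the pairs by the highest bit in which $a$ and $u+1-b$ differ.
The analysis consists of a disjointness observation, two averaging steps, and one injection.
We also give a short reduction from \textsc{SubsetSum}, which throws the items into buckets once and then merges sets in pairs.
The only result used without proof is ordinary sparse convolution, and the covering theorem does not need even that.
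\end{abstract}

\section{Introduction}

\subsection{Subset Sum}

Given a set $X$ of $n$ non-negative integers and a target $t$, we wish to list the set $\cS(X,t)$ of all subset sums of $X$ up to $t$.
Bellman's dynamic program~\cite{Bel57} does this in time $O(n\cdot|\cS(X,t)|)$, and Bringmann's algorithm~\cite{Bri17} in time\footnote{As in~\cite{BN20}, the notation $\tOh(T)$ suppresses factors polylogarithmic in $T$ and in the universe size or target.} $\tOh(t)$.
Bringmann and Nakos~\cite{BN20} asked for time near-linear in the output-size, and achieved $\tOh(|\cS(X,t)|^{4/3})$.
The incomparable bound $\tOh(|\cS(X,t)|\sqrt n)$ was later obtained by Bringmann, Fischer, and Nakos~\cite{BFN25}.

\subsection[Top-k-Convolution]{Top-\boldmath$k$-Convolution}

The exponent $4/3$ originates in a problem about two sets.
A whole sumset $A+B$ can be listed in time near-linear in its size~\cite{CH02}.
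If we want only the sums up to a threshold $u$, this may be far too slow, since $|A+B|$ can be quadratic in their number.
The same obstacle arises when we want only the lowest $k$ monomials of a product.
Bringmann and Nakos overcome it by covering the relevant pairs with rectangles that have small sumsets, and they reduce \textsc{SubsetSum} to this task.

Their reduction has since been revisited: Chan~\cite{Cha26} gave a deterministic one and Vaughn~\cite{Vau26} a simpler randomized one.
To reach the exponent $4/3$, both call the covering algorithm of~\cite{BN20} as a black box.
Fischer~\cite{Fis24} carried the proof of~\cite{BN20} over to real inputs.
This leaves the following question about the core of the argument.

\begin{question}
Is there a simple, explicit covering that achieves the exponent $4/3$?
\end{question}

\subsection{Our Contribution}

We show that the usual dyadic decomposition of a triangle into squares is such a covering.
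Together with a short reduction, this gives complete proofs of the covering theorem of~\cite{BN20} and of its consequences for top-$k$-convolution and \textsc{SubsetSum}.
The exponent is unchanged; the contribution is the simpler proof.
As a by-product, the covering is now found in near-linear time, and it contains no pair with sum above $u$.
The lower bounds and the additional problem variants in~\cite{BN20} are separate results that we do not treat.

\section{Results and Techniques}

\subsection{Preliminaries}

Let $[u]=\{0,1,\ldots,u\}$, $A+B=\{a+b\mid a\in A,\,b\in B\}$, and $\Sigma(Y)=\sum_{y\in Y}y$.
Logarithms are to base~$2$.
The convolution of vectors $f,g$ has entries $(f\star g)_s=\sum_{a+b=s}f_ag_b$.
We write $\|f\|_0$ for the number of non-zero entries of $f$, and $f_S$ for $f$ with all entries outside $S$ set to zero.
Sets are given as sorted arrays, and vectors as sorted arrays of their non-zero entries.
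Our one external tool is unrestricted sparse convolution.

\begin{theorem}[\cite{CH02,BFN22}]\label{thm:sparse}
The convolution of non-negative vectors $f,g$ of length $d$ can be computed by a Las Vegas algorithm in expected time $\|f\star g\|_0\cdot(\log d)^{O(1)}$.
The sumset of $A,B\subseteq[d]$ can be computed deterministically in time $|A+B|\cdot(\log d)^{O(1)}$.
\end{theorem}

\begin{definition}[Problems]
\textsc{SubsetSum} asks for $\cS(X,t)=\{\Sigma(Y)\mid Y\subseteq X\}\cap[t]$.
\textbf{Prefix-restricted sumset computation} asks for $(A+B)\cap[u]$, and \textbf{prefix-restricted convolution} for the non-zero entries of $(f\star g)_{[u]}$; in both cases $\out$ is the size of the answer.
\textbf{Top-\boldmath$k$-convolution} asks for the $k$ non-zero entries of $f\star g$ of lowest index, or all of them if there are fewer.
\end{definition}

\begin{definition}[Covering~\cite{BN20}]
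Let $A,B\subseteq[u]$.
A \textbf{rectangle} is a product $A'\times B'$, where $A'$ consists of consecutive elements of $A$ and $B'$ of consecutive elements of $B$.
A family $\cC$ of rectangles is a \textbf{unique rectangle covering} of $(A,B,[u])$ if each $(a,b)\in A\times B$ with $a+b\le u$ lies in exactly one member of $\cC$.
Its \textbf{cost} is the sum of $|A'+B'|$ over all $A'\times B'\in\cC$.
\end{definition}

We ignore the trivial cases $u\le1$ and $\out=0$.
Two binary searches discard all $a\in A$ with $a+\min(B)>u$ and all $b\in B$ with $\min(A)+b>u$, so we may assume $|A|,|B|\le\out$.

\subsection{Formal Statement of Results}

\begin{theorem}[Covering Construction, Section~\ref{sec:covering}]\label{thm:covering}
Let $A,B\subseteq[u]$ and $\out=|(A+B)\cap[u]|$.
In deterministic time $O(\out\cdot\log u)$ one can compute a unique rectangle covering of $(A,B,[u])$ of cost
\[ O\big(\out^{4/3}\cdot\log(2\,\out)\cdot\log u\big). \]
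Every pair $(a,b)$ in every rectangle of this covering satisfies $a+b\le u$.
\end{theorem}

In~\cite{BN20}, the cost and the expected construction time are both $\tOh(\out^{4/3})$.
We recover the consequences drawn there.

\begin{corollary}[Top-$k$-Convolution, Section~\ref{sec:topk}]\label{cor:topk}
Prefix-restricted sumsets can be computed in deterministic time $\tOh(\out^{4/3})$.
On non-negative vectors, prefix-restricted convolution and top-$k$-convolution have Las Vegas algorithms with expected time $\tOh(\out^{4/3})$ and $\tOh(k^{4/3})$, respectively.
\end{corollary}

\begin{theorem}[\textsc{SubsetSum}, Section~\ref{sec:subsetsum}]\label{thm:subsetsum}
For every constant $c>0$ there is a randomized algorithm that, given $X\subseteq\mathbb{N}$ and $t\ge1$, runs in time $\tOh(|\cS(X,t)|^{4/3})$ and returns a subset of $\cS(X,t)$.
With probability at least $1-(2t)^{-c}$ it returns all of $\cS(X,t)$.
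\end{theorem}

\subsection{Overview of Techniques}

\paragraph{The argument of Bringmann and Nakos.}
Consider rectangles $A^{(1)}\times B^{(1)},\ldots,A^{(q)}\times B^{(q)}$ of similar dimensions, arranged as a staircase along the line $a+b=u$.
Ruzsa's triangle inequality bounds $|A^{(r)}+B^{(r)}|$ in terms of three sumsets $A^{(i)}+B^{(j)}$ below the staircase, and these are part of the output.
This idea is from~\cite{BN20}, and we keep it.

Their rectangles come from halving sets by \emph{rank}.
They then use that sumsets along a diagonal of the $q\times q$ grid are disjoint, which bounds most rectangles of the staircase.
The exceptional rectangles must be found and split further.
To do so, their algorithm processes subproblems in batches, races their sumset computations, and aborts about $\out^{1/3}$ of them~\cite[Section~7]{BN20}.
This requires an estimate of $\out$, supplied by a separate scaling reduction~\cite[Section~4]{BN20}.

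\paragraph{Splitting by value leaves no exceptions.}
In the dyadic decomposition by \emph{value}, the blocks of one level are shorter than the gaps between them.
Hence the sumsets in every \emph{row} and every \emph{column} of the grid are disjoint.
This lets us apply Ruzsa's inequality to the middle rectangle of any staircase we like.
Choosing a staircase of expensive rectangles shows that there are few of them, few enough to pay for them all.
Nothing has to be estimated, detected, or split further.

The decomposition itself is folklore.
Vaughn~\cite{Vau26} applies it to ranks and obtains cost $\tOh(\sqrt{|A||B|\,\out})$, which gives the exponent $3/2$.
A split by value at a single scale is used for a relaxed problem in~\cite[Section~6]{BN20}.
To our knowledge, the bound $\tOh(\out^{4/3})$ for the dyadic covering is new.

\paragraph{Connection to earlier reductions from Subset Sum.}
The reductions in~\cite{BN20,BFN25,Vau26} treat large items by color coding and recurse on random parts of the small items, using a concentration inequality to shrink the target.
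The sizes of the subproblems are controlled by a splitting lemma in~\cite{BN20}, and by the submultiplicativity theorem of Gyarmati, Matolcsi, and Ruzsa~\cite{GMR10} in~\cite{BFN25,Vau26}.
We compare all sets in one round of the computation directly with $\cS(X,t)$.
Losses then do not accumulate over the rounds, and crude estimates suffice.

The components of our reduction are known.
Size layers with random buckets are due to Bringmann~\cite{Bri17}.
Merging items in sorted order goes back to Koiliaris and Xu~\cite{KX17}, and the count behind it (Lemma~\ref{lem:runs}) is an observation of Chan~\cite[Section~3.2]{Cha26}.
The inequality $|P+Q|\ge|P|+|Q|-1$ is also used to add up subproblem sizes in~\cite{BFN25,Vau26}.
Our point is that these components alone are enough.

\subsection{Organization}

Section~\ref{sec:topk} derives Corollary~\ref{cor:topk} from Theorem~\ref{thm:covering}.
Section~\ref{sec:covering} proves Theorem~\ref{thm:covering} and can be read first.
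Section~\ref{sec:subsetsum} proves Theorem~\ref{thm:subsetsum}.

\section[Top-k-Convolution]{Top-\boldmath$k$-Convolution}\label{sec:topk}

The routine reductions in this section follow~\cite[Section~3]{BN20}.

\begin{proof}[Proof of Corollary~\ref{cor:topk}]
Let $\cC$ be the covering from Theorem~\ref{thm:covering}; for convolution, take $A$ and $B$ to be the supports of $f_{[u]}$ and $g_{[u]}$.
Then
\[ (A+B)\cap[u]=\bigcup_{A'\times B'\in\cC}(A'+B'),
\qquad
(f\star g)_{[u]}=\sum_{A'\times B'\in\cC}f_{A'}\star g_{B'}. \]
By non-negativity, the two problems have the same output-size.
Theorem~\ref{thm:sparse} evaluates the right-hand sides in time near-linear in the cost of $\cC$.

For top-$k$-convolution on vectors of length $d$, let $\out(u)=\|(f\star g)_{[u]}\|_0$.
We look for the largest $u\in[2d]$ with $\out(u)\le k$ by binary search, with at most $\tau=\lceil\log(2d+1)\rceil$ tests.
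Let $T=\tOh(k^{4/3})$ bound the expected time of prefix-restricted convolution on outputs of size at most $k$.
To test $u$, run that algorithm for $2\tau T$ steps, and say yes if it finishes with at most $k$ entries.
A yes is always right, and by Markov's inequality all answers are right with probability at least $1/2$.
In that case the final $u$ satisfies $\out(u)=k$ or $u=2d$.
Either condition certifies that $(f\star g)_{[u]}$ is the desired output; if neither holds, we restart.
\end{proof}

\section{Construction of the Dyadic Covering}\label{sec:covering}

In this section we prove Theorem~\ref{thm:covering}.

\subsection{Ruzsa's Triangle Inequality}

We need the same four-set form of Ruzsa's inequality~\cite{Ruz96} as~\cite{BN20}.
The standard injection proves it directly.

\begin{lemma}\label{lem:ruzsa}
All finite sets $X,Y,Z,W\subseteq\mathbb{Z}$ satisfy
\[ |X+Y|\cdot|Z|\cdot|W|\;\le\;|X+W|\cdot|Z+W|\cdot|Z+Y|. \]
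\end{lemma}
\begin{proof}
Fix a representation $s=x_s+y_s$ of each $s\in X+Y$, and map $(s,z,w)$ to $(x_s+w,\,z+w,\,z+y_s)$.
The alternating sum of the three coordinates is $s$.
This determines $x_s$ and $y_s$, and then $w$ and $z$, so the map is injective.
\end{proof}

\subsection{Description of the Algorithm}

Write $\bar b=u+1-b$, so that $a+b\le u$ if and only if $a<\bar b$.
For each power of two $h$ with $1\le h\le u+1$ and each integer $p\ge0$, let
\[ A_{h,p}=\{a\in A\mid\lfloor a/h\rfloor=2p\},
\qquad
B_{h,p}=\{b\in B\mid\lfloor\bar b/h\rfloor=2p+1\}. \]
The algorithm returns the family $\cC$ of all non-empty rectangles $A_{h,p}\times B_{h,p}$.
We call $h$ the \emph{level} of such a rectangle.
One simultaneous scan, upwards through $A$ and downwards through $B$, lists all rectangles of a level.
The total time is $O((|A|+|B|)\log u)=O(\out\cdot\log u)$.

\subsection{Analysis}

\begin{claim}[$\cC$ is a covering]\label{cla:partition}
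A pair $(a,b)\in A\times B$ lies in exactly one rectangle of $\cC$ if $a+b\le u$, and in none otherwise.
\end{claim}
\begin{proof}
The pair lies in a rectangle of level $h$ if and only if the highest bit in which $a$ and $\bar b$ differ has value $h$ and is set in $\bar b$.
This holds for exactly one $h$ if $a<\bar b$, and for none otherwise.
Given $h$, the index $p$ is determined by $a$.
\end{proof}

\begin{claim}[Rows and columns]\label{cla:rows}
Let $A^{(1)}\times B^{(1)},\ldots,A^{(q)}\times B^{(q)}$ be any distinct rectangles of one level $h$, ordered by increasing $p$.
For every $1\le r\le q$,
\[ \sum_{j\ge r}|A^{(r)}+B^{(j)}|\le\out
\qquad\text{and}\qquad
\sum_{i\le r}|A^{(i)}+B^{(r)}|\le\out. \]
\end{claim}
\begin{proof}
If $a\in A^{(i)}$ and $b\in B^{(j)}$ with $i\le j$, then $\lfloor a/h\rfloor<\lfloor\bar b/h\rfloor$, so $a+b\le u$.
Thus all sumsets in the claim are subsets of $(A+B)\cap[u]$.
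Two elements of $A^{(r)}$ differ by less than $h$, whereas elements of different sets $B^{(j)}$ differ by more than $h$.
Hence the sets $A^{(r)}+B^{(j)}$ are pairwise disjoint, which gives the first inequality.
Exchanging the roles of $A$ and $B$ gives the second.
\end{proof}

The \emph{type} of a rectangle $A'\times B'\in\cC$ is the triple $(h,N,D)$, where $h$ is its level and $N,D$ are the powers of two with
\[ N\le|A'|<2N \qquad\text{and}\qquad D\le|A'+B'|<2D. \]
By Claim~\ref{cla:partition} we have $|A'|\le|A'+B'|\le\out$, so $1\le N,D\le\out$.

\begin{claim}[Expensive rectangles are rare]\label{cla:count}
At most $3\,\out/D^{2/3}$ rectangles have type $(h,N,D)$.
\end{claim}
\begin{proof}
Let there be $q\ge1$ such rectangles, numbered as in Claim~\ref{cla:rows}, and let $r=\lceil q/2\rceil$.
There are at least $q/2$ indices $i\le r$, so by Claim~\ref{cla:rows} one of them satisfies
\[ |A^{(i)}+B^{(r)}|\le 2\,\out/q. \]
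Fix this $i$.
There are at least $q/2$ indices $j\ge r$, so by the first inequality of Claim~\ref{cla:rows}, applied to $r$ and to $i$, one of them satisfies
\[ |A^{(r)}+B^{(j)}|+|A^{(i)}+B^{(j)}|\le 4\,\out/q. \]
The product of these two terms is then at most $(2\,\out/q)^2$.
Moreover, $|A^{(i)}|\ge N$ and $|B^{(j)}|\ge|A^{(j)}+B^{(j)}|/|A^{(j)}|\ge D/(2N)$.
Lemma~\ref{lem:ruzsa} now yields
\begin{align*}
\frac{D^2}{2}
&\le|A^{(r)}+B^{(r)}|\cdot|A^{(i)}|\cdot|B^{(j)}|\\
&\le|A^{(r)}+B^{(j)}|\cdot|A^{(i)}+B^{(j)}|\cdot|A^{(i)}+B^{(r)}|
\;\le\;\Big(\frac{2\,\out}{q}\Big)^3.
\end{align*}
Thus $q^3\le16\,\out^3/D^2$.
\end{proof}

By Claim~\ref{cla:count}, the rectangles of type $(h,N,D)$ have total cost at most $6\,\out\cdot D^{1/3}$.
Summing this geometric series over the powers of two $D\le\out$ gives $O(\out^{4/3})$.
There are at most $\log(2\,\out)$ choices of $N$ and $O(\log u)$ choices of $h$, and Theorem~\ref{thm:covering} follows. \qed

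\section{From \textsc{SubsetSum} to Prefix-Restricted Sumsets}\label{sec:subsetsum}

In this section we prove Theorem~\ref{thm:subsetsum}.
We may assume $\emptyset\ne X\subseteq\{1,\ldots,t\}$.
Write $s=|\cS(X,t)|$, and note that $|X|<s$.

\subsection{Description of the Algorithm}

Let $Z_1,\ldots,Z_r\subseteq[u]$ be sets that each contain $0$ and some other element.
The procedure $\textsc{Merge}(Z_1,\ldots,Z_r;u)$ computes $(Z_1+\cdots+Z_r)\cap[u]$ in $\lceil\log r\rceil$ rounds.
Each round replaces the current list by
\[ (Z_1+Z_2)\cap[u],\quad(Z_3+Z_4)\cap[u],\quad\ldots, \]
using Corollary~\ref{cor:topk} and keeping an unpaired last set as it is.
Define the \emph{weight} of a list as $\sum_i(|Z_i|-1)$.

\begin{observation}\label{obs:merge}
If every list in a call to \textsc{Merge}, including the first and the last, has weight at most $w$, then the call takes time $\tOh(w^{4/3})$.
\end{observation}
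\begin{proof}
Every set has at least two elements, so $r\le w$, and the outputs of one round have total size at most $2w$.
The $4/3$-th powers of their sizes therefore sum to at most $(2w)^{4/3}$.
\end{proof}

Algorithm~\ref{alg:subsetsum} is the whole reduction.
Each item belongs to exactly one \emph{layer} $k$, namely the power of two with $t/x<k\le2t/x$, and it does not exceed the capacity of its bucket.
Only non-empty buckets are stored, so distributing the items takes time $\tOh(|X|)$.

\begin{algorithm}[ht]
\caption{Output-Sensitive Subset Sum}\label{alg:subsetsum}
\begin{algorithmic}[1]
\Procedure{SubsetSum}{$X,t$}
\State $\lambda\gets\lceil(c+3)\log(2t)\rceil$
\For{each power of two $k$ with $2\le k\le2t$}
  \State Take $k$ new buckets, each of capacity $\min\{t,\lfloor2\lambda t/k\rfloor\}$
  \State Put each $x\in X$ with $t/k<x\le2t/k$ into one of them, uniformly and independently
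\EndFor
\For{each non-empty bucket $X_b=\{x_1<\cdots<x_r\}$, of capacity $t_b$}
  \State $S_b\gets\textsc{Merge}(\{0,x_1\},\ldots,\{0,x_r\};\,t_b)$ \label{lin:inner} \Comment{$S_b=\cS(X_b,t_b)$}
\EndFor
\State \Return $\textsc{Merge}(\text{all sets }S_b;\,t)$ \label{lin:outer}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Two Counting Lemmas for Subset Sums}

The first lemma bounds the weights in line~\ref{lin:outer}, and the second those in line~\ref{lin:inner}.

\begin{lemma}[Disjoint parts]\label{lem:parts}
Let $Y_1,\ldots,Y_r$ be disjoint subsets of $X$, and let $Z_i\subseteq\cS(Y_i,t)$ be non-empty sets with $\sum_i\max(Z_i)\le Kt$.
Then $\sum_i(|Z_i|-1)\le(2K+1)\,s$.
\end{lemma}
\begin{proof}
Divide the indices into as few groups as possible such that the numbers $\max(Z_i)$ sum to at most $t$ in each group.
At most one group has sum at most $t/2$, so there are at most $2K+1$ groups.
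For each group $G$, the sumset of the sets $Z_i$ with $i\in G$ lies in $\cS(X,t)$, because the $Y_i$ are disjoint.
Non-empty finite sets of integers satisfy $|P+Q|\ge|P|+|Q|-1$, since $P+\{\min(Q)\}$ and $\{\max(P)\}+Q$ share only one element.
Applying this repeatedly gives $\sum_{i\in G}(|Z_i|-1)\le s$.
\end{proof}

\begin{lemma}[Sorted runs, after Chan~\cite{Cha26}]\label{lem:runs}
Let a set $Y$ of positive integers be partitioned into runs $Y_1,\ldots,Y_r$ of consecutive elements.
If every subset of $Y$ with sum at most $u$ has at most $\kappa$ elements, then
\[ \sum_i\big(|\cS(Y_i,u)|-1\big)\le\kappa\cdot\big(|\cS(Y,u)|-1\big). \]
\end{lemma}
\begin{proof}
For $j\ge1$, a sum of $j$ elements of one run is smaller than a sum of $j$ elements of any later run.
So for each $1\le j\le\kappa$, a given non-zero element of $\cS(Y,u)$ is a sum of $j$ elements in at most one run.
It is therefore counted at most $\kappa$ times on the left.
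\end{proof}

\subsection{Putting Everything Together}

\paragraph{Proof of correctness.}
The buckets are disjoint, so every returned number lies in $\cS(X,t)$.
Conversely, for each non-zero $y\in\cS(X,t)$ fix a set $Y\subseteq X$ with $\Sigma(Y)=y$.
It has fewer than $k$ items in layer $k$.
Hence a given bucket of that layer receives at least $\lambda$ items of $Y$ with probability at most
\[ \binom{k}{\lambda}k^{-\lambda}\le\frac1{\lambda!}\le2^{1-\lambda}. \]
There are fewer than $4t$ buckets and at most $t$ values of $y$.
The probability that this happens for some bucket and some $y$ is thus at most $8t^2\,2^{-\lambda}\le(2t)^{-c}$.
Otherwise, for each $y$ and each bucket $X_b$ of each layer $k$, the integer $\Sigma(Y\cap X_b)$ is at most $\min\{t,\lambda\cdot2t/k\}$, and so at most $t_b$.
Then $\Sigma(Y\cap X_b)\in S_b$ for all non-empty buckets, and $y$ is returned.

\paragraph{Proof of the running time.}
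The following holds for every outcome of the random choices.
There are at most $\log(2t)\le\lambda$ layers, each of total capacity at most $2\lambda t$, so $\sum_bt_b\le2\lambda^2t$.

In any list that occurs in line~\ref{lin:outer}, the sets come from disjoint collections of buckets.
Each set consists of subset sums of the items in its collection, and its maximum is at most the total capacity of that collection.
By Lemma~\ref{lem:parts}, the list has weight at most $w:=(4\lambda^2+1)\,s$.
For the first list, this says $\sum_b(|S_b|-1)\le w$.

Now consider line~\ref{lin:inner} for a bucket $X_b$ of layer $k$.
Every list has the form $\cS(Y_1,t_b),\cS(Y_2,t_b),\ldots$ for a partition of $X_b$ into runs.
The items exceed $t/k$ and $t_b\le2\lambda t/k$, so Lemma~\ref{lem:runs} applies with $\kappa=2\lambda$.
It bounds the weight by $w_b:=2\lambda(|S_b|-1)$, and we have $\sum_bw_b\le2\lambda w$.

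By Observation~\ref{obs:merge}, the total time is
\[ \tOh\Big(w^{4/3}+\sum_bw_b^{4/3}\Big)=\tOh\big((\lambda w)^{4/3}\big)=\tOh(s^{4/3}), \]
and Theorem~\ref{thm:subsetsum} is proved. \qed

\section{Conclusion and Future Work}

The exponent $4/3$ is attained by a covering that is fixed before $A$ and $B$ are seen.
Section~\ref{sec:subsetsum} works unchanged with any exponent $\alpha\ge1$ in place of $4/3$.
A better analysis of this one covering would therefore speed up both top-$k$-convolution and \textsc{SubsetSum}.
There is a limit, since on some instances every rectangle covering costs $\Omega(\out^{1.047})$~\cite{BN20}.

\begin{question}
What is the worst-case cost of the dyadic covering? In particular, can the exponent $2/3$ in Claim~\ref{cla:count} be increased?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bel57}
R.~Bellman.
\emph{Dynamic Programming}.
Princeton University Press, 1957.

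\bibitem{Bri17}
K.~Bringmann.
A near-linear pseudopolynomial time algorithm for subset sum.
In \emph{SODA}, 2017. arXiv:1610.04712.

\bibitem{BFN22}
K.~Bringmann, N.~Fischer, and V.~Nakos.
Deterministic and Las Vegas algorithms for sparse nonnegative convolution.
In \emph{SODA}, 2022.

\bibitem{BFN25}
K.~Bringmann, N.~Fischer, and V.~Nakos.
Beating Bellman's algorithm for subset sum.
In \emph{SODA}, 2025. arXiv:2410.21942.

\bibitem{BN20}
K.~Bringmann and V.~Nakos.
Top-$k$-convolution and the quest for near-linear output-sensitive subset sum.
In \emph{STOC}, 2020. Section numbers refer to arXiv:2107.13206.

\bibitem{Cha26}
T.~M. Chan.
Derandomizing pseudopolynomial algorithms for subset sum.
arXiv:2601.01390, 2026.

\bibitem{CH02}
R.~Cole and R.~Hariharan.
Verifying candidate matches in sparse and wildcard matching.
In \emph{STOC}, 2002.

\bibitem{Fis24}
N.~Fischer.
Sumsets, 3SUM, subset sum: Now for real!
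arXiv:2410.21953, 2024.

\bibitem{GMR10}
K.~Gyarmati, M.~Matolcsi, and I.~Z. Ruzsa.
A superadditivity and submultiplicativity property for cardinalities of sumsets.
\emph{Combinatorica}, 30, 2010.

\bibitem{KX17}
K.~Koiliaris and C.~Xu.
A faster pseudopolynomial time algorithm for subset sum.
In \emph{SODA}, 2017.

\bibitem{Ruz96}
I.~Z. Ruzsa.
Sums of finite sets.
In \emph{Number Theory: New York Seminar 1991--1995}. Springer, 1996.

\bibitem{Vau26}
T.~Vaughn.
Simpler algorithms for knapsack, subset sum, and min-plus convolution.
arXiv:2609.37449, 2026.

\end{thebibliography}

\end{document}
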